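\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Koszul cycles, one syzygy at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a polynomial or power series ring over a field of any characteristic. Herzog and Maleki expressed a basis of the Koszul homology of $S/I$ through divided differences of the matrices in the minimal free resolution of $S/I$. We give a short proof of their formula, valid for modules as well. It uses the Leibniz rule for the Koszul differential and one connecting homomorphism. Their Golod criterion is obtained along the way, without a resolution.
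\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, let $S$ be $K[x_1,\ldots,x_n]$ or $K[[x_1,\ldots,x_n]]$, and let $R=S/I$ for a proper ideal $I$, graded in the polynomial case. Write $P^R_K(t)$ and $P^S_R(t)$ for the generating series of the Betti numbers of $K$ over $R$ and of $R$ over $S$. One calls $R$, or $I$, Golod when
\[
P^R_K(t)=\frac{(1+t)^n}{1-t(P^S_R(t)-1)}.
\]
This property can often be verified by exhibiting suitable cycles in the Koszul complex of $R$. For graded ideals in characteristic zero, Herzog \cite{H} found such cycles in terms of Jacobians. Herzog and Maleki \cite[Theorem 1.3]{HM} replaced the partial derivatives by divided differences $d^1,\ldots,d^n$ and obtained a formula in every characteristic. For later uses of their work see \cite{Di2,BCD}.

In Section 1 we give a new proof of this formula, see Theorem~\ref{cycles}. The proof in \cite{HM}, the only one we know of, writes down all components of a cycle in the tensor product of the resolution with the Koszul complex. It then verifies the cycle equations by repeatedly rewriting multiple sums with a product rule for the $d^r$. We pass instead from a module to its first syzygy module. Induction then supplies a cycle, and it only remains to write this cycle as a boundary in the Koszul complex of $S$. Lemma~\ref{lift} does so. Its formula turns the cycles of the syzygy module into those of the module, because $d^r$ treats the variables after $x_r$ as constants. No double complex, product rule for the $d^r$, or cancellation of alternating sums is needed.

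The closest earlier argument is that of Corso, Goto, Huneke, Polini and Ulrich \cite[Theorem 3.4]{CGHPU}. They construct Koszul cycles of a module by inverting the Koszul differential in the double complex with a contracting homotopy of de Rham type. Diethorn \cite{Di1} extended this by means of the perturbation lemma. Both papers assume characteristic zero, and their cycles differ from those of \cite{HM}. The idea of lifting by an explicit homotopy is thus not new. Neither is the homotopy used here: in each multidegree it is the familiar contraction of a simplex to its first vertex, and a related characteristic-free contraction appears in \cite[Section 4.2]{DM}. Our contribution is the observation that this contraction, applied one syzygy at a time, produces exactly the cycles of Herzog and Maleki.

In Section 2 we deduce the Golod criterion \cite[Theorem 2.3]{HM} from Lemma~\ref{lift} and Golod's theorem, bypassing both the resolution and the criterion from \cite{RA} on which the original proof rests. Section 3 recalls how it applies to powers of monomial ideals. Nothing in these two sections is needed for Theorem~\ref{cycles}.

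\section{A derivation of the Koszul cycles}

Put $\nn=(x_1,\ldots,x_n)$. For $f\in S$ and $1\leq r\leq n$, the divided difference of \cite{HM} is
\[
d^r(f)=\frac{f(0,\ldots,0,x_r,\ldots,x_n)-f(0,\ldots,0,x_{r+1},\ldots,x_n)}{x_r}.
\]
In words, one keeps the terms of $f$ whose first variable is $x_r$ and divides them by $x_r$. So $d^r(f)$ involves only $x_r,\ldots,x_n$. It is also immediate from the definition that
\begin{equation}\label{constant}
d^r(fg)=d^r(f)\,g\qquad\text{if $g$ involves only $x_{r+1},\ldots,x_n$.}
\end{equation}

Let $\Omega$ be the Koszul complex of $x_1,\ldots,x_n$. This is the exterior algebra over $S$ on $dx_1,\ldots,dx_n$, with the $S$-linear differential $\partial$ given by $\partial(dx_r)=x_r$ and the Leibniz rule. Define a $K$-linear map $h\colon\Omega\to\Omega$ by
\[
h(f\,dx_{r_1}\cdots dx_{r_p})=\sum_{r<r_1}d^r(f)\,dx_r\,dx_{r_1}\cdots dx_{r_p}
\qquad (r_1<\cdots<r_p),
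\]
where for $p=0$ the sum runs over all $r$. For instance, $h$ sends the cycle $x_1x_2\,dx_2-x_2^2\,dx_1$ to $x_2\,dx_1dx_2$, whose boundary is the cycle we started from. This always happens.

\begin{Lemma}\label{lift}
Let $w\in\Omega_p$ be a cycle, with $w\in\nn$ if $p=0$. Then $w=\partial h(w)$. In particular, $H_p(\Omega)=0$ for $p\geq1$.
\end{Lemma}

\begin{proof}
Expand $w$ into terms $c\,x_1^{a_1}\cdots x_n^{a_n}dx_{r_1}\cdots dx_{r_p}$ with $c\in K$. The \emph{index} of a term is the least $r$ such that $x_r$ or $dx_r$ occurs in it. The differential only trades a factor $dx_s$ for $x_s$, so it preserves the index. Hence $w$ is a sum of $n$ cycles, one for each index, and we may assume that all its terms have index $r$.

The map $h$ kills the terms containing $dx_r$, and it multiplies the other terms by $dx_r/x_r$ from the left. Thus $x_rh(w)=dx_r\,w$. Applying $\partial$ gives
\[
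x_r\,\partial h(w)=x_rw-dx_r\,\partial w=x_rw,
\]
and we cancel $x_r$.
\end{proof}

Now let $M$ be a finitely generated $S$-module, graded in the polynomial case, with minimal free resolution
\[
\cdots\longrightarrow S^{b_2}\xrightarrow{\ A_2\ }S^{b_1}\xrightarrow{\ A_1\ }S^{b_0}\longrightarrow M\longrightarrow0.
\]
The matrices $A_i$ have entries in $\nn$. We apply $d^r$, $h$ and $\partial$ to matrices entry by entry, and set
\[
Z_i=\sum_{1\leq r_1<\cdots<r_i\leq n}d^{r_1}(A_1)\cdots d^{r_i}(A_i)\,dx_{r_1}\cdots dx_{r_i},
\]
with $Z_0$ the identity matrix. The $b_i$ columns of $Z_i$ are elements of $\Omega_i^{b_0}=\Omega_i\otimes S^{b_0}$. For $M=S/I$ and $A_k=(\alpha^{(k)}_{ab})$, the matrix $Z_i$ is a row with $j$th entry
\[
z_{ij}=\sum_{r_1<\cdots<r_i}\ \sum_{j_1,\ldots,j_{i-1}}
d^{r_1}(\alpha^{(1)}_{1j_1})\,d^{r_2}(\alpha^{(2)}_{j_1j_2})\cdots d^{r_i}(\alpha^{(i)}_{j_{i-1}j})\,dx_{r_1}\cdots dx_{r_i}.
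\]
So in this case the following statement is \cite[Theorem 1.3]{HM}.

\begin{Theorem}\label{cycles}
For every $i\geq0$, the images in $\Omega_i\otimes M$ of the columns of $Z_i$ are cycles, and their classes form a $K$-basis of $H_i(\Omega\otimes M)$.
\end{Theorem}

\begin{proof}
We use induction on $i$, for all $M$ at once. For $i=0$ the claim holds because $H_0(\Omega\otimes M)=M/\nn M=K^{b_0}$.

Let $i\geq1$ and $N=\Image A_1\subset\nn S^{b_0}$. The module $N$ is minimally resolved by $A_2,A_3,\ldots$, with augmentation $A_1$. By induction, the columns of
\[
W=\sum_{r_2<\cdots<r_i}A_1\,d^{r_2}(A_2)\cdots d^{r_i}(A_i)\,dx_{r_2}\cdots dx_{r_i}
\]
(read $W=A_1$ if $i=1$) are cycles of $\Omega\otimes N\subset\Omega^{b_0}$ whose classes form a basis of $H_{i-1}(\Omega\otimes N)$. The product $d^{r_2}(A_2)\cdots d^{r_i}(A_i)$ involves only $x_{r_2},\ldots,x_n$, so by \eqref{constant} it can be pulled out of $d^{r}$ for every $r<r_2$. This says that $h(W)=Z_i$. The entries of $W$ are cycles in $\nn\Omega$, and Lemma~\ref{lift} yields
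\begin{equation}\label{step}
\partial Z_i=W.
\end{equation}

Consider the exact sequence $0\to\Omega\otimes N\to\Omega^{b_0}\to\Omega\otimes M\to0$. By \eqref{step}, the columns of $Z_i$ become cycles in $\Omega\otimes M$, and the connecting homomorphism
\[
H_i(\Omega\otimes M)\longrightarrow H_{i-1}(\Omega\otimes N)
\]
carries their classes to the basis given by $W$. This homomorphism is injective, since $H_i(\Omega^{b_0})=0$. Hence these classes form a basis too.
\end{proof}

\begin{Remark}
The identities of \cite[Proposition 1.2]{HM}, whose verification is the main work in that paper, are the columns of \eqref{step} for the modules $\Coker A_1,\Coker A_2,\ldots$. They have therefore been proved as well.
\end{Remark}

\section{The Golod criterion}

We return to $R=S/I$. Let $d(I)$ be the ideal generated by all $d^r(f)$ with $f\in I$ and $1\leq r\leq n$. Since $f=\sum_rx_rd^r(f)$ for $f\in\nn$, we have $I\subset\nn\, d(I)$. It suffices to let $f$ run through generators of $I$, as in \cite{HM}, because for $f\in\nn$ and $g\in S$ the definition gives
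\[
d^r(gf)=g(0,\ldots,0,x_r,\ldots,x_n)\,d^r(f)+d^r(g)\sum_{s>r}x_sd^s(f).
\]
For a permutation $\sigma$, let $d_\sigma(I)$ be the ideal obtained in the same way with the variables taken in the order $x_{\sigma(1)},\ldots,x_{\sigma(n)}$.

We need the following case of Golod's theorem \cite{G}, see \cite[Theorem 5.2.2]{Av}. It is the case of a trivial Massey operation that vanishes on all tuples of length at least two, and it was used in the same way by Herzog and Huneke \cite{HH}.

\begin{Theorem}[Golod]\label{golod}
Let $I\subset\nn^2$. Suppose that for each $i\geq1$ one can choose cycles representing a basis of $H_i(\Omega\otimes R)$ such that the product of any two chosen cycles, distinct or not, is zero in $\Omega\otimes R$. Then $R$ is Golod.
\end{Theorem}

The next two statements recover \cite[Corollary 2.2 and Theorem 2.3]{HM}. The first is visible in Theorem~\ref{cycles}, but it already follows from Lemma~\ref{lift}.

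\begin{Corollary}\label{coefficients}
For $i\geq1$ and any $\sigma$, every class in $H_i(\Omega\otimes R)$ is represented by an element of $d_\sigma(I)\Omega_i$. Consequently the natural map $\Tor^S_i(K,R)\to\Tor^S_i(K,S/d_\sigma(I))$ is zero.
\end{Corollary}

\begin{proof}
After renumbering the variables, $\sigma$ is the identity. Represent the class by $z\in\Omega_i$ with $\partial z\in I\Omega$. By Lemma~\ref{lift}, the element $z-h(\partial z)$ is a cycle of $\Omega$, and therefore a boundary. So the class is also represented by $h(\partial z)\in d(I)\Omega_i$. For the last assertion, compute $\Tor^S(K,-)$ with $\Omega$.
\end{proof}

\begin{Theorem}\label{criterion}
If $d_\sigma(I)^2\subset I$ for some permutation $\sigma$, then $R$ is Golod.
\end{Theorem}

\begin{proof}
The hypothesis forces $d_\sigma(I)\subset\nn$, so $I\subset\nn\,d_\sigma(I)\subset\nn^2$. The representatives given by Corollary~\ref{coefficients} have all their products in $d_\sigma(I)^2\Omega\subset I\Omega$. Now apply Theorem~\ref{golod}.
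\end{proof}

\section{An application}

Let $S$ be the polynomial ring. For completeness we include the consequence for powers of monomial ideals found in \cite[Section 3]{HM}. The argument follows \cite{HH} and \cite{HM}.

\begin{Corollary}
Let $I$ and $J$ be monomial ideals and $k\geq2$. Let $L$ be the saturation $\bigcup_t (I^k:J^t)$ or the integral closure $\overline{I^k}$. If $L\neq S$, then $L$ is Golod. This covers the ordinary, saturated and symbolic powers of $I$.
\end{Corollary}

\begin{proof}
The ideal $L$ is monomial. By Theorem~\ref{criterion} it is enough to show that $y=(u/x_a)(v/x_b)$ lies in $L$ whenever $u,v\in L$ are monomials with $x_a\mid u$ and $x_b\mid v$. Note that dividing a monomial of $I^\ell$ by one of its variables gives a monomial of $I^{\ell-1}$.

In the first case choose $t$ with $L=I^k:J^t=I^k:J^{2t}$. For monomials $p,q\in J^t$ we get $ypq=(up/x_a)(vq/x_b)\in I^{2k-2}\subset I^k$, so $y\in L$. In the second case choose $m\geq1$ with $u^m,v^m\in I^{km}$. Then $y^m\in I^{2(k-1)m}\subset I^{km}$, and again $y\in L$.
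\end{proof}

\end{document}
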